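\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the structure theorem for\\ holonomy algebras of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Galaev's theorem on the structure of the holonomy algebras of Einstein
pseudo-Riemannian manifolds with non-zero scalar curvature is proved
without the use of any classification. The proof shows at the same time
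that the reductive part of such an algebra is the holonomy algebra of an
Einstein symmetric space.

\medskip
{\bf Keywords:} holonomy algebra; Einstein pseudo-Riemannian manifold;
symmetric space. \quad {\bf MSC:} 53C29; 53C50.
\end{abstract}

\section{Introduction}

The holonomy algebra of an indefinite metric may preserve a subspace that
has no invariant complement. For this reason the lists of irreducible
holonomy algebras \cite{Ber,Ber57,Bryant}, which settle the classification
problem for Riemannian manifolds, do not settle it in other signatures. The
Lorentzian case is solved in \cite{BBI,Leistner,GalMetr}, and the general
case is open.

Much more is known for Einstein manifolds that are not Ricci-flat. Following
the results on Lorentzian \cite{GalEin} and on
pseudo-quaternionic-K\"ahlerian manifolds \cite{Bez}, Galaev
\cite[Theorem~1]{Gal} described the holonomy algebras of such manifolds in
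all signatures. His proof, the only one we know of, is an induction over the
composition factors of an invariant isotropic subspace. It depends on the
classifications of irreducible holonomy algebras, of symmetric spaces and of
irreducible linear Lie algebras with non-zero first prolongation.

In this paper we prove the theorem with no classification and with no
induction over the factors. Let $\g$ be the holonomy algebra and let $\g_0$
be its block diagonal part with respect to a maximal flag of invariant
isotropic subspaces. The block diagonal part of the curvature tensor is again
Einstein. By the Bianchi identity, $\g_0$ then contains its centralizer, and
in particular the grading element of the flag. This implies that $\g_0$ lies
in $\g$, and the theorem becomes the weight decomposition of $\g$. Finally,
$\g_0$ admits an invariant Einstein curvature tensor, so it is the holonomy
algebra of a symmetric space. One clause of the theorem is misprinted in
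\cite{Gal}; we explain this after the statement.

Three of the ideas are borrowed. Projecting the curvature tensor to diagonal
blocks, and splitting $\g$ by an element that is scalar on them, comes from
\cite{Gal}; there the blocks are treated one at a time and the element is
found from the lists. Lemma~\ref{lem cent} is the classical computation of
the Ricci form of a K\"ahler metric. Its use for holonomy goes back to
Lichnerowicz \cite{Lich} and Kostant \cite{Kost}; for parallel endomorphisms
in arbitrary signature see Boubel \cite[Section~3]{Boubel}. The invariant
tensor in Lemma~\ref{lem red} is obtained by the averaging argument of Simons
\cite{Simons}, with complete reducibility in place of integration over a
compact group. What is new is that these arguments, applied to the whole of
$\g_0$ at once, replace every use of the lists.

\section{Background}

Let $T=\Real^{p,q}$ be a pseudo-Euclidean space with the metric $g$, and let
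$e_a$, $e^a$ be dual bases of $T$. For a subalgebra $\g\subset\so(T)$, denote
by $\R(\g)$ the $\g$-module of $\g$-valued 2-forms $R$ on $T$ satisfying the
Bianchi identity
$$R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0.$$
As in \cite{Gal}, $\R_0(\g)$ and $\R_1(\g)$ are the subsets given by
$\Ric(R)=0$ and $\Ric(R)=g$, respectively. The second condition reads
\begin{equation}\label{Ein}
\sum_a R(X,e_a)e^a=X\qquad\text{for all } X\in T.
\end{equation}
If $\g$ is the holonomy algebra of a manifold with $\Ric=\Lambda g$,
$\Lambda\neq0$, then the curvature tensor at the base point, divided by
$\Lambda$, belongs to $\R_1(\g)$. We will use nothing about $\g$ as a
holonomy algebra except that $\R_1(\g)\neq\emptyset$.

Writing $R(X,Y)=\sum_\mu g(A_\mu X,Y)B_\mu$, we identify $R\in\R(\g)$ with
the element $\sum_\mu A_\mu\otimes B_\mu$ of $\so(T)\otimes\g$. The usual
identity $g(R(X,Y)Z,W)=g(R(Z,W)X,Y)$ says that this element is symmetric.
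Hence
\begin{equation}\label{sym}
\R(\g)\subset\g\otimes\g.
\end{equation}

A subalgebra of $\so(T)$ is {\em weakly irreducible} if all its proper
non-zero invariant subspaces are degenerate. If it has such a subspace $U$,
then $U\cap U^\perp$ is a non-zero invariant totally isotropic subspace. A
Witt basis gives a decomposition $T=V\oplus L\oplus V^*$, where $V$ and $V^*$
are totally isotropic and dual to each other, and $L=(V\oplus V^*)^\perp$.
Under the identification $\so(T)=\wedge^2T$, the stabilizer of $V$ is
$$\big(\gl(V)\oplus\so(L)\big)\ltimes\big((V\otimes L)\oplus\wedge^2V\big).$$

We need two textbook facts.

\begin{itemize}
\item[(A)] The tensor product of finite-dimensional completely reducible
modules over a real Lie algebra is completely reducible
\cite[Ch.~I, \S6.5]{Bour}. Thus, if $\fa\subset\so(T)$ acts completely
reducibly on $T$, then every $\fa$-module of tensors over $T$ is completely
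reducible. In particular, $\fa$ is reductive.

\item[(B)] (Cartan's construction, see \cite{CP} and \cite[Ch.~XI]{KN}.) Let
$S\in\R(\fa)$ be annihilated by $\fa$, and let the values of $S$ span $\fa$.
Then $\fa\subset\so(T)$ is the holonomy algebra of a simply connected
pseudo-Riemannian symmetric space with the curvature tensor $S$ at the base
point. This space corresponds to the Lie algebra $\fa\oplus T$ with the
brackets $[A,X]=AX$, $[X,Y]=-S(X,Y)$.
\end{itemize}

\section{Two lemmas}

\begin{lem}\label{lem cent}
Let $R\in\R_1(\so(T))$. If $A\in\so(T)$ commutes with all values of $R$, then
$A=\frac12\sum_aR(Ae_a,e^a)$. In particular, $A$ lies in the span of these
values.
\end{lem}

\begin{proof}
The tensor $\sum_a e_a\otimes e^a$ is symmetric and it is annihilated by $A$.
Therefore the Bianchi identity and \eqref{Ein} give
\begin{align*}
\sum_aR(Ae_a,e^a)X&=\sum_aR(X,e^a)Ae_a-\sum_aR(X,Ae_a)e^a\\
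&=2\sum_aR(X,e_a)Ae^a=2A\sum_aR(X,e_a)e^a=2AX.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem red}
Let $\fa\subset\so(T)$ be completely reducible with $\R_1(\fa)\neq\emptyset$,
and let $T=T_1\oplus\cdots\oplus T_n$ be an $\fa$-invariant orthogonal
decomposition with non-zero summands. Then
$\fa=\fa_1\oplus\cdots\oplus\fa_n$, where $\fa_\nu\subset\so(T_\nu)$ is the
holonomy algebra of a symmetric space with $\Ric=g$. In particular,
$\fa_\nu\neq0$.
\end{lem}

\begin{proof}
Let $R\in\R_1(\fa)$. Since $\fa$ annihilates $g$, it maps
$\Real R\oplus\R_0(\fa)$ into $\R_0(\fa)$. By (A), $\R_0(\fa)$ has an
invariant complement in this module. The complement is a line, it is
annihilated by $\fa$, and it contains an element $S\in\R_1(\fa)$.

As $S$ is invariant, its values span an ideal of $\fa$. By (A), there is a
complementary ideal. It commutes with the first ideal, so by
Lemma~\ref{lem cent} it is contained in it, and hence is zero. Thus the values
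of $S$ span $\fa$.

By \eqref{sym}, $S(X,Y)=0$ if $X$ and $Y$ lie in different summands. The
Bianchi identity now shows that $S(T_\nu,T_\nu)$ annihilates all summands
other than $T_\nu$. Consequently $\fa=\bigoplus_\nu\fa_\nu$, where
$\fa_\nu\subset\so(T_\nu)$ is the span of $S(T_\nu,T_\nu)$. The restriction of
$S$ to $T_\nu$ is $\fa_\nu$-invariant and satisfies \eqref{Ein}, so (B)
completes the proof.
\end{proof}

\section{The general case}

\begin{theorem}[Galaev]\label{th}
Let $\g\subset\so(T)$, $T=\Real^{r+m,s+m}$, be the holonomy algebra of an
Einstein pseudo-Riemannian manifold that is not Ricci-flat. Assume that $\g$
is weakly irreducible but not irreducible, and that $m$ is the largest
dimension of a $\g$-invariant totally isotropic subspace. Then, for a suitable
Witt basis, $\g$ preserves $V=\Real^m$, and there are a decomposition
$V=V_1\oplus\cdots\oplus V_k$ and an orthogonal decomposition
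$L=\Real^{r,s}=L_1\oplus\cdots\oplus L_t$ such that
$$\g=(\f\oplus\h)\ltimes\Big(\bigoplus_{i,\alpha}\N_{i\alpha}\oplus
\bigoplus_{i\leq j}\C_{ij}\Big),$$
and the following holds.
\begin{itemize}
\item[\rm(i)] $\h=\h_1\oplus\cdots\oplus\h_t\subset\so(L)$ is reductive, and
each $\h_\alpha\subset\so(L_\alpha)$ is irreducible.

\item[\rm(ii)] $\f=\f_0\ltimes\hat\f\subset\gl(V)$. The subalgebra
$\f_0=\f_1\oplus\cdots\oplus\f_k$ is reductive, each $\f_i\subset\gl(V_i)$ is
irreducible, and $\f_i\subset\so(V_i\oplus V_i^*)$ is weakly irreducible. The
ideal $\hat\f=\bigoplus_{i<j}\f_{ij}$ is solvable, and $\f_{ij}$ is an
$\f_i\oplus\f_j$-submodule of $V_j^*\otimes V_i$.

\item[\rm(iii)] Each of the algebras $\h\subset\so(L)$ (if $L\neq0$),
$\h_\alpha\subset\so(L_\alpha)$ and $\f_i\subset\so(V_i\oplus V_i^*)$ is the
holonomy algebra of an Einstein manifold that is not Ricci-flat. This manifold
can be taken to be a symmetric space.

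\item[\rm(iv)] $\N_{i\alpha}$ is an $\f_i\oplus\h_\alpha$-submodule of
$V_i\otimes L_\alpha$, and for every $\alpha$ there is an $i$ with
$\N_{i\alpha}\neq0$.

\item[\rm(v)] $\C_{ij}$ is an $\f_i\oplus\f_j$-submodule of $V_i\wedge V_j$
for $i<j$, and $\C_{ii}$ is an $\f_i$-submodule of $\wedge^2V_i$.

\item[\rm(vi)] With the convention $\C_{ji}=\C_{ij}$,
\begin{align*}
[\f_{li},\f_{ij}]&\subset\f_{lj},& [\f_{li},\C_{ij}]&\subset\C_{lj},\\
[\f_{li},\N_{i\alpha}]&\subset\N_{l\alpha},&
[\N_{i\alpha},\N_{j\alpha}]&\subset\C_{ij}.
\end{align*}
\end{itemize}
\end{theorem}

In \cite{Gal} the last clause of (iv) is printed with $i$ and $\alpha$
interchanged. The printed form is false already for the de Sitter plane, where
$\g=\so(1,1)$, $k=1$ and $t=0$. It also disagrees with the family d) of
\cite[Theorem~3]{Gal}, in which all $\N_{2\alpha}$ may vanish. The form given
above is the one that is proved and used in \cite{Gal}.

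\medskip
\noindent{\bf Proof of Theorem \ref{th}.}
Fix an invariant totally isotropic subspace $V$ of dimension $m$ and a
composition series $0=W_0\subset\cdots\subset W_k=V$ of the $\g$-module $V$.
Then $\g$ preserves the flag
$$W_1\subset\cdots\subset W_k\subset W_k^\perp\subset\cdots\subset
W_1^\perp\subset T.$$
Call a decomposition
\begin{equation}\label{dec}
T=V_1\oplus\cdots\oplus V_k\oplus L\oplus V_k^*\oplus\cdots\oplus V_1^*
\end{equation}
{\em adapted} if its partial sums, taken from the left, form this flag, all
$V_i$ and $V_i^*$ are totally isotropic, and the subspaces $V_i\oplus V_i^*$
and $L$ are mutually orthogonal. To obtain one, extend a basis of $V$
compatible with the composition series to a Witt basis.

Given an adapted decomposition, let $E_i\in\so(T)$ be equal to $\id$ on $V_i$,
to $-\id$ on $V_i^*$ and to zero on the other summands. The element
$E=\sum_i(k+1-i)E_i$ acts on the summands of \eqref{dec} by the scalars
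$k,\dots,1,0,-1,\dots,-k$. Each $A\in\g$ is block upper triangular. In other
words, $A$ is a sum of eigenvectors of $\ad E$ with non-negative eigenvalues,
and the component $A^0$ of eigenvalue zero is the block diagonal part of $A$.
The map $A\mapsto A^0$ is a homomorphism on $\g$; denote its image by $\g_0$.

\begin{lem}\label{lem g0}
For any adapted decomposition, the $\g_0$-modules $V_i$ and $V_i^*$ are
irreducible, and $L$ is an orthogonal sum of irreducible $\g_0$-modules
$L_1,\dots,L_t$. Moreover, $\R_1(\g_0)\neq\emptyset$ and
$E_1,\dots,E_k\in\g_0$.
\end{lem}

\begin{proof}
The module $V_i\simeq W_i/W_{i-1}$ is irreducible, and so is its dual. If
$U\subset L$ is $\g_0$-invariant, then $V\oplus(U\cap U^\perp)$ is
$\g$-invariant and totally isotropic. By the maximality of $m$, $U$ is
non-degenerate. This gives the decomposition of $L$.

Let $R\in\R_1(\g)$, and let $R^0$ be the component of eigenvalue zero of $R$
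for the action of $E$ on $\so(T)\otimes\so(T)$. The subspace $\R(\so(T))$ is
$E$-invariant, the map $\Ric$ commutes with $E$, and $E$ annihilates $g$.
Hence $R^0\in\R_1(\so(T))$. By \eqref{sym}, $R=\sum_\mu A_\mu\otimes B_\mu$
with $A_\mu,B_\mu\in\g$. These elements have no components of negative
eigenvalue, so $R^0=\sum_\mu A_\mu^0\otimes B_\mu^0$. Thus
$R^0\in\R_1(\g_0)$. Each $E_i$ commutes with $\g_0$, and
Lemma~\ref{lem cent} shows that $E_i\in\g_0$.
\end{proof}

\begin{lem}\label{lem split}
There is an adapted decomposition for which $\g_0\subset\g$.
\end{lem}

\begin{proof}
Start with any adapted decomposition. By Lemma~\ref{lem g0}, $\xi^0=E$ for
some $\xi\in\g$. The diagonal blocks of the triangular matrix $\xi$ are
pairwise different scalars. Hence $\xi$ is diagonalizable, and the partial
sums of its eigenspaces for the eigenvalues $k,\dots,-k$ form our flag. Since
$\xi$ is skew-symmetric, the eigenspaces for eigenvalues $a$ and $b$ are
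orthogonal unless $a+b=0$. So the eigenspaces form a new adapted
decomposition, and for it $E=\xi\in\g$. Now $\g$ is invariant under $\ad E$,
and therefore it contains $A^0$ together with $A$.
\end{proof}

Fix such a decomposition. By Lemma~\ref{lem g0}, we may apply
Lemma~\ref{lem red} to $\g_0$ and the orthogonal summands $V_i\oplus V_i^*$
and $L_\alpha$. We get
$$\g_0=\f_1\oplus\cdots\oplus\f_k\oplus\h_1\oplus\cdots\oplus\h_t,$$
where $\f_i\subset\gl(V_i)\subset\so(V_i\oplus V_i^*)$ and
$\h_\alpha\subset\so(L_\alpha)$ are holonomy algebras of symmetric spaces with
$\Ric=g$. For $\h=\bigoplus_\alpha\h_\alpha$ take the product of the
corresponding spaces. This proves (iii). The algebras $\f_i$ and $\h_\alpha$
act irreducibly on $V_i$ and $L_\alpha$ by Lemma~\ref{lem g0}, and they are
reductive by (A). Since $E_i\in\f_i$, the only proper non-zero
$\f_i$-invariant subspaces of $V_i\oplus V_i^*$ are $V_i$ and $V_i^*$, and
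they are degenerate.

Define the weights $\varepsilon_i$ by $\varepsilon_i(E_j)=\delta_{ij}$. The
block upper triangular elements of $\so(T)$ form the direct sum of the
following joint eigenspaces of $\ad E_1,\dots,\ad E_k$:
$$\begin{array}{c|c|c|c}
\bigoplus_i\gl(V_i)\oplus\so(L)& V_j^*\otimes V_i\ \ (i<j)& V_i\otimes L&
V_i\wedge V_j\ \ (i\leq j)\\ \hline
0&\varepsilon_i-\varepsilon_j&\varepsilon_i&\varepsilon_i+\varepsilon_j
\end{array}$$
These weights are pairwise different and all $E_i$ lie in $\g$. Hence $\g$ is
the direct sum of its intersections with these spaces. The first intersection
is $\g_0$. The others are $\g_0$-modules, which we denote by $\f_{ij}$, $\N_i$
and $\C_{ij}$. The ideal $\hat\f=\bigoplus_{i<j}\f_{ij}$ of $\f=\g\cap\gl(V)$
is strictly triangular, hence solvable. Next, the irreducible $\h$-modules
$L_\alpha$ are pairwise non-isomorphic, because $\h_\alpha\neq0$ acts
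non-trivially only on $L_\alpha$. So the spaces $V_i\otimes L_\alpha$ are the
isotypic components of the $\h$-module $V_i\otimes L$, and
$$\N_i=\bigoplus_\alpha\N_{i\alpha},\qquad
\N_{i\alpha}=\g\cap(V_i\otimes L_\alpha).$$
We have obtained the required form of $\g$, together with (i), (ii), (v) and
the first part of (iv). The inclusions (vi) hold because weights add under the
Lie bracket and $\f_{li}$ annihilates $L$. Finally, if $\N_{i\alpha}=0$ for
some $\alpha$ and all $i$, then $\g$ preserves the proper non-degenerate
subspace $L_\alpha$, contrary to weak irreducibility. \qed

\section{Final remarks}

Weak irreducibility was needed only for $m\geq1$ and for the last clause of
(iv). Lemmas~\ref{lem g0} and \ref{lem split} hold for every subalgebra with
$\R_1(\g)\neq\emptyset$, if we put $k=0$ and $E=0$ in the case $m=0$. This
gives the following statement, which is obtained in
\cite[Lemmas~5 and 6]{Gal} from the lists under irreducibility assumptions.

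\begin{prop}
Let $\g\subset\so(T)$ be any subalgebra with $\R_1(\g)\neq\emptyset$. Then the
values of the elements of $\R_1(\g)$ span $\g$, that is, $\g$ is a Berger
algebra of Einstein type in the sense of \cite{Gal}.
\end{prop}

\begin{proof}
If $R\in\R_1(\g)$ and $A\in\g$, then $R+A\cdot R\in\R_1(\g)$. Since
$$[A,R(X,Y)]=(A\cdot R)(X,Y)+R(AX,Y)+R(X,AY),$$
the span in question is an ideal. Choose the decomposition as in
Lemma~\ref{lem split}. By the proof of Lemma~\ref{lem red}, the ideal contains
$\g_0$, and in particular $E$. Hence it contains $\g_0+[E,\g]=\g$.
\end{proof}

A classification is required only if one wants to name the algebras $\f_i$ and
$\h_\alpha$, and by (iii) the list of symmetric spaces \cite{Ber57} is enough
for that. The converse problem of realizing all algebras of the above form by
Einstein metrics, which is solved in \cite{GalEin,Gal} in the signatures
$(1,n)$ and $(2,n)$, is not considered here.

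\end{document}
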